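\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}

\begin{document}

\begin{center}
\large{\bf A Short Proof of the Limit Theorem for the Maximum\\
of Catalytic Branching Random Walk\\
with Regularly Varying Tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}

We consider a supercritical continuous-time catalytic branching random walk (CBRW) on $\mathbb{Z}$ with finitely many catalysts. The right tail of the jumps is regularly varying and the offspring numbers satisfy the $L\log L$ condition. Bulinskaya showed that the normalized position of the rightmost particle has a non-trivial limit law, determined by a system of non-linear integral equations. We give a short self-contained proof of her theorem. It treats any number of catalysts and any starting point at once, and it does not need the large deviation hypothesis of the original statement. We compare the tail of the maximum with the mean number of particles beyond a high level, and then condition on the population at a fixed time. The limit appears as the Laplace transform of a martingale limit, whose non-degeneracy follows from the same comparison.

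\vskip0.5cm {\it Keywords and phrases}: catalytic branching random walk, rightmost particle, regular variation, additive martingale, $L\log L$ condition.

\vskip0.5cm 2010 {\it AMS classification}: 60J80, 60F05.

\end{abstract}

\section{Introduction}

How fast a supercritical branching random walk spreads depends on the tails of its jumps. In \emph{space-homogeneous} models with light tails the rightmost particle moves at linear speed (see \cite{Shi}). For regularly varying tails Durrett \cite{Durrett} found that its position grows exponentially and, once normalized, converges in law. This result was extended to point processes in \cite{BHR} and to branching L\'evy processes in \cite{RSZ}.

In a \emph{catalytic} branching random walk (CBRW) the particles move on the whole lattice but reproduce only at certain sites. Models with finitely many such sites are classified in \cite{B_class}, and limit theorems for their population size are given in \cite{B_size}. The spread of CBRW with light tails was determined by Carmona and Hu \cite{CH} on $\mathbb{Z}$ and by Bulinskaya \cite{B_spread} on $\mathbb{Z}^d$.

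The subject of this paper is the limit theorem of Bulinskaya \cite{B_max} for the maximum of CBRW with regularly varying tails (see \cite{B_multi} for a multidimensional version). Her proof consists of eight lemmas, which settle the case of one catalyst by renewal equations and Laplace transforms. The extension to several catalysts is outlined by means of matrix renewal theory. For the solvability of the limiting equations the reader is referred to the arguments of Athreya \cite{Athreya} and Kaplan \cite{Kaplan}. Later Shiozawa \cite{Shiozawa} obtained an analogous theorem for branching symmetric stable processes by spectral theory and the second moment method. That approach uses the symmetry of the motion and a finite variance of the offspring number, neither of which is available here.

Our proof rests on two estimates. First, the mean number of particles to the right of a level $u$ at time $t$ is asymptotically a constant multiple of $e^{\nu t}R(u)$, where $\nu$ is the Malthusian parameter and $R$ is the tail of a jump. This follows from dominated convergence in Duhamel's formula. Second, when this mean is small, it approximates the probability that the maximum exceeds $u$, with small relative error. Conditioning on the population at a fixed time then gives the limit law directly. Thus the limit does not have to be constructed beforehand as a solution of integral equations, and the number of catalysts plays no role. We use no limit theorem for branching processes and no large deviation theorem. The outside tools are the Perron--Frobenius theorem, martingale convergence, and the convergence of transition probabilities of an irreducible Markov chain.

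The individual devices have precedents. Conditioning at an intermediate time is used by Bocharov and Harris \cite{BH}, and the resulting martingale form of the limit goes back to Lalley and Sellke \cite{LS}. A perturbation formula for the first moment is used in \cite{NS} and \cite{Shiozawa}, and the additive martingale of CBRW appears in \cite{CH}. Controlling the non-linear term by the $L\log L$ condition is classical; in \cite{B_max} this is the role of Lemma~5. Our Lemma~\ref{L:walk} adapts the argument of \cite{Feller}, Ch.~VIII, Sec.~8, and Lemma~\ref{L:unique} shortens the uniqueness argument of \cite{Athreya} and \cite{Kaplan}. That the limit is a Laplace transform was already observed in \cite{B_max}, on the basis of \cite{B_size}. Our contribution is to combine these devices into a short complete proof under the $L\log L$ condition alone.

Section~\ref{s:main} describes the model, states Theorem~\ref{T:main} and relates it to the formulation in \cite{B_max}. Section~\ref{s:proof} contains five lemmas and the proof of the theorem.

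\section{Main Result}\label{s:main}

Let $Y,Y^1,Y^2,\ldots$ be i.i.d.\ random variables with values in $\mathbb{Z}\setminus\{0\}$, and let $\Pi$ be an independent Poisson process of rate $q\in(0,\infty)$. The underlying random walk is
\begin{equation}\label{walk}
S(t)=S(0)+\sum_{i=1}^{\Pi(t)}Y^i,\quad t\geq0.
\end{equation}
We assume that it is irreducible on $\mathbb{Z}$. Every irreducible space-homogeneous chain with a conservative generator has this form.

Fix a set of catalysts $W=\{w_1,\ldots,w_N\}\subset\mathbb{Z}$. CBRW starts from one particle. Outside $W$ a particle moves as $S$. At $w_k$ it waits for an exponential time of rate $\beta_k>0$. Then, with probability $\alpha_k\in[0,1)$, it is replaced by $\xi_k\in\mathbb{Z}_+$ particles at $w_k$, and otherwise it makes a jump distributed as $Y$. Different particles evolve independently. We write $f_k(s):={\sf E}s^{\xi_k}$ and $m_k:={\sf E}\xi_k$, and we assume that
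\begin{equation}\label{LlogL}
{\sf E}\,\xi_k\ln\xi_k<\infty,\quad k=1,\ldots,N,
\end{equation}
with $0\ln0:=0$. The subscript in ${\sf P}_x$ and ${\sf E}_x$ is the starting point of CBRW or of $S$. Let $N(t)$ be the set of particles alive at time $t$, let $X_v(t)$ be the position of $v\in N(t)$, and let $\mu(t;y)$ be the number of particles at $y$. The maximum of CBRW is $M_t:=\max_{v\in N(t)}X_v(t)$, where $\max\varnothing:=-\infty$. The probability of local extinction at $y$ is
$$Q(x,y):={\sf P}_x\left(\mu(t;y)=0\ \mbox{for all large}\ t\right).$$

Put $\tau:=\inf\{t\geq0:S(t)\in W\}$ and, for $t\geq0$,
$$F_{x,k}(t):={\sf P}_x(\tau\leq t,\,S(\tau)=w_k),\qquad \overline{F}_{j,k}(t):={\sf E}F_{w_j+Y,k}(t),$$
$$G_j(t):=1-e^{-\beta_jt},\qquad G_{j,k}:=G_j\ast\overline{F}_{j,k},\qquad H_{j,k}:=\delta_{j,k}\alpha_jm_jG_j+(1-\alpha_j)G_{j,k}.$$
Here $\ast$ is the convolution of distribution functions and $\delta_{j,k}$ is the Kronecker symbol. Stieltjes integrals include a possible atom at zero. In the taboo notation of \cite{B_max}, $F_{x,k}={_{W_k}F_{x,w_k}}$ for $x\notin W$, $\overline{F}_{j,k}={_{W_k}\overline{F}_{w_j,w_k}}$ and $\overline{F}_{j,k}(\infty)={_{W_k}F_{w_j,w_k}}(\infty)$.

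The non-negative matrices
$$D(\lambda):=\left(\int_0^\infty e^{-\lambda t}\,dH_{j,k}(t)\right)_{j,k=1}^N,\quad\lambda\geq0,$$
are irreducible. Following \cite{B_class}, we call CBRW \emph{supercritical} if the Perron root of $D(0)$ exceeds $1$. The \emph{Malthusian parameter} is then the number $\nu>0$ for which the Perron root of $D(\nu)$ equals $1$. By the Perron--Frobenius theorem the solutions of $D(\nu)\eta=\eta$ are the multiples of one vector $\eta=(\eta_1,\ldots,\eta_N)$ with positive coordinates. Fix this vector and set
$$h(x):=\sum_{k=1}^N\eta_k\int_0^\infty e^{-\nu t}\,dF_{x,k}(t),\qquad Z_t:=e^{-\nu t}\sum_{v\in N(t)}h(X_v(t)).$$
The function $h$ is bounded and strictly positive, and $h(w_k)=\eta_k$. By Lemma~\ref{L:eigen} below, $Z_t$ is a non-negative martingale. We denote its a.s.\ finite limit by $Z$.

Our only assumption on the tails is that, for some $\gamma\in(0,\infty)$ and some slowly varying function $L_1$,
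\begin{equation}\label{tail}
R(u):={\sf P}(Y>u)=u^{-\gamma}L_1(u),\quad u>0.
\end{equation}
The normalizing factor is $L_t:=R^{inv}(e^{\nu t})$, where $R^{inv}$ is an asymptotic inverse of $1/R$. Thus $L_t\to\infty$ and $R(L_t)\sim e^{-\nu t}$, whence
\begin{equation}\label{level}
e^{\nu t}R\left(\lambda^{-1/\gamma}L_t\right)\to\lambda,\quad t\to\infty,\quad\mbox{for each }\lambda>0.
\end{equation}

Finally, for $\theta=(\theta_1,\ldots,\theta_N)\in(0,\infty)^N$, let $\mathcal{C}_\theta$ be the class of vectors $(\varphi_1,\ldots,\varphi_N)$ of measurable functions $\varphi_j:[0,\infty)\to(0,1]$ such that $\varphi_j(0)=1$ and $(1-\varphi_j(\lambda))/\lambda\to\theta_j$ as $\lambda\to0+$.

\begin{Thm}\label{T:main}
Let CBRW be supercritical and satisfy (\ref{LlogL}) and (\ref{tail}). Then there is a constant $c>0$ such that, for all $\lambda>0$ and $x\in\mathbb{Z}$,
\begin{equation}\label{limit}
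\lim_{t\to\infty}{\sf P}_x\left(M_t/L_t\leq\lambda^{-1/\gamma}\right)=\varphi(\lambda;x):={\sf E}_xe^{-c\lambda Z}\in(0,1).
\end{equation}
The probability $Q(x,y)=:Q(x)$ does not depend on $y$, and
\begin{equation}\label{ends}
\lim_{\lambda\to0+}\frac{1-\varphi(\lambda;x)}{\lambda}=c\,h(x),\qquad\lim_{\lambda\to\infty}\varphi(\lambda;x)=Q(x).
\end{equation}
For $x\notin W$ one has
\begin{equation}\label{outside}
\varphi(\lambda;x)=\sum_{k=1}^N\int_0^\infty\varphi(\lambda e^{-\nu s};w_k)\,dF_{x,k}(s)+1-\sum_{k=1}^NF_{x,k}(\infty),
\end{equation}
and the functions $\varphi_j:=\varphi(\,\cdot\,;w_j)$, $j=1,\ldots,N$, solve the system
\begin{align}
\varphi_j(\lambda)={}&\alpha_j\int_0^\infty f_j\left(\varphi_j(\lambda e^{-\nu s})\right)dG_j(s)+(1-\alpha_j)\sum_{k=1}^N\int_0^\infty\varphi_k(\lambda e^{-\nu s})\,dG_{j,k}(s)\nonumber\\
&+(1-\alpha_j)\Bigl(1-\sum_{k=1}^N\overline{F}_{j,k}(\infty)\Bigr).\label{system}
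\end{align}
For every $\theta\in(0,\infty)^N$ this system has at most one solution in $\mathcal{C}_\theta$. A solution exists if and only if $\theta$ is a multiple of $\eta$.
\end{Thm}

In particular, the limit in (\ref{limit}) is determined by (\ref{outside}) and the unique solution of (\ref{system}) in $\mathcal{C}_{c\eta}$. The constant $c$ is given by formula (\ref{c}) below.

\begin{Rm}
{\rm Theorem~1 of \cite{B_max} (we refer to the arXiv version) assumes in addition that ${\sf P}_0(S(t)\geq aL_t)\sim t\,{\sf P}(Y\geq aL_t)$ for every $a>0$. We do not need this hypothesis, so the left tail of $Y$ is arbitrary. Two points in the wording of that theorem need correction. First, the functions in $\mathcal{C}_\theta$ are said there to map $[0,\infty)$ ``onto'' $(0,1]$. This must be read as ``into'', since $\varphi(\lambda;x)\geq Q(x)$ and $Q(x)$ can be positive. Second, a unique solution is asserted there for each $\theta$. Uniqueness does hold for each $\theta$, and so does existence when $N=1$. For $N\geq2$, Lemma~\ref{L:unique} shows that no solution exists unless $\theta$ is a multiple of $\eta$. Theorem~\ref{T:main} gives existence in all the remaining cases.}
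\end{Rm}

\section{Proof of Theorem~\ref{T:main}}\label{s:proof}

\emph{The assumptions of Theorem~\ref{T:main} are in force throughout. Lemmas~\ref{L:eigen}--\ref{L:mean} concern first moments, Lemma~\ref{L:nonlinear} passes from the first moment to the tail of $M_t$, and Lemma~\ref{L:unique} deals with the system (\ref{system}).}

\vskip0.1cm

At $w_k$ a particle jumps at rate $\kappa_k:=(1-\alpha_k)\beta_k>0$ and branches at rate $b_k:=\alpha_k\beta_k$. Put $a_k:=b_k(m_k-1)$. On bounded functions $g:\mathbb{Z}\to\mathbb{R}$, with the supremum norm $\|\cdot\|$, consider the bounded operators $A_0$, $B$ and $A:=A_0+B$, where
$$A_0g(x):=q\left({\sf E}g(x+Y)-g(x)\right),$$
$$Bg(w_k):=(\kappa_k-q)\left({\sf E}g(w_k+Y)-g(w_k)\right)+a_kg(w_k),\qquad Bg:=0\ \mbox{outside}\ W.$$
Then $T^0_t:=e^{tA_0}$ is the transition semigroup of $S$. Since the rates are bounded and the $m_k$ are finite, the mean population size is bounded on bounded time intervals, uniformly in the starting point. Conditioning on the first jump or branching shows that ${\sf E}_x\sum_vg(X_v(t))$ solves the backward equation with generator $A$, so that
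$${\sf E}_x\sum_{v\in N(t)}g(X_v(t))=T_tg(x),\qquad T_t:=e^{tA}.$$
We write $A(x,y)$ and $T_t(x,y)={\sf E}_x\mu(t;y)$ for the matrix entries of $A$ and $T_t$, and $(\mathcal{F}_t)$ for the natural filtration of CBRW.

The first lemma describes the mean number of particles at a catalyst. We use the following textbook fact (\cite{Norris}, Sec.~3.6). For an irreducible continuous-time Markov chain on a countable set with bounded rates, the transition probability from $x$ to $y$ in time $t$ has a limit as $t\to\infty$. This limit may be zero, and it does not depend on $x$.

\begin{Lm}\label{L:eigen}
One has $T_th=e^{\nu t}h$, so $Z_t$ is a martingale with ${\sf E}_xZ_t=h(x)$. There are numbers $\pi_1,\ldots,\pi_N\geq0$ such that, for all $x$ and $k$,
\begin{equation}\label{local}
e^{-\nu t}T_t(x,w_k)\leq h(x)/\eta_k,\qquad\lim_{t\to\infty}e^{-\nu t}T_t(x,w_k)=h(x)\pi_k.
\end{equation}
\end{Lm}
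{\sc Proof.}
For $x\notin W$, conditioning on the first jump of $S$ gives $(q+\nu)h(x)=q\,{\sf E}h(x+Y)$. The $j$th row of the equation $D(\nu)\eta=\eta$ reads
$$(\beta_j+\nu)h(w_j)=b_jm_jh(w_j)+\kappa_j{\sf E}h(w_j+Y).$$
As $\beta_j=b_j+\kappa_j$, these identities say that $Ah=\nu h$. Hence $T_th=e^{\nu t}h$, and the martingale property follows from the branching property.

The matrix $(A(x,y)-\nu\delta_{x,y})h(y)/h(x)$ has zero row sums and a bounded diagonal. Its off-diagonal entries are non-negative, and are positive exactly where those of $A_0$ are. It therefore generates an irreducible chain with bounded rates. Summing the exponential series, we see that the transition probabilities of this chain are $e^{-\nu t}T_t(x,y)h(y)/h(x)$. They do not exceed $1$ and have limits independent of $x$, which is (\ref{local}). $\square$

\vskip0.2cm

We need the tail of the random walk only at fixed times, together with a crude uniform bound. Here $Y$ is independent of $S$.

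\begin{Lm}\label{L:walk}
There are constants $C$ and $d$ such that, for $j\in\{0,1\}$, $s\geq0$ and $x\in\mathbb{Z}$,
$$\lim_{u\to\infty}\frac{{\sf P}_x(S(s)+jY>u)}{R(u)}=qs+j,\qquad\sup_{u>2|x|}\frac{{\sf P}_x(S(s)+jY>u)}{R(u)}\leq C(1+s)^d.$$
\end{Lm}
{\sc Proof.}
Let $n\geq1$ and $r_n(u):={\sf P}(x+Y^1+\cdots+Y^n>u)$. By (\ref{tail}) and monotonicity, there is an integer $l\geq0$ with $R(u/2)\leq2^lR(u)$ for all $u>0$. Iterating this inequality, we get
\begin{equation}\label{crude}
r_n(u)\leq nR(u/(2n))\leq n(4n)^lR(u),\quad u>2|x|.
\end{equation}
Now fix $\varepsilon\in(0,1)$, let $u>2|x|/\varepsilon$ and put $z:=\varepsilon u/(2n)$. The event $x+Y^1+\cdots+Y^n>u$ occurs if one jump exceeds $(1+\varepsilon)u$ and the others lie in $[-z,z]$. It can occur only if one jump exceeds $(1-\varepsilon)u$ or two jumps exceed $z$. Thus
$$nR((1+\varepsilon)u)\,{\sf P}(|Y|\leq z)^{n-1}\leq r_n(u)\leq nR((1-\varepsilon)u)+n^2R(z)^2.$$
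Letting $u\to\infty$ and then $\varepsilon\to0$ gives $r_n(u)/R(u)\to n$. It remains to average over $n=\Pi(s)+j$, as in (\ref{walk}); the value $n=0$ contributes nothing when $u>2|x|$. By (\ref{crude}), dominated convergence applies and the bound holds with $d=l+1$. $\square$

\vskip0.2cm

Let $g_u$ be the indicator of $(u,\infty)$, so that $T_tg_u(x)$ is the mean number of particles to the right of $u$. Put $u_0:=2\max_k|w_k|$.

\begin{Lm}\label{L:mean}
There are constants $c,C_1>0$ such that
\begin{equation}\label{meanbound}
T_tg_u(w_k)\leq C_1e^{\nu t}R(u)\quad\mbox{for all }t\geq0,\ u>u_0,\ k=1,\ldots,N,
\end{equation}
and, for each $x\in\mathbb{Z}$,
\begin{equation}\label{meanlimit}
\frac{T_tg_u(x)}{e^{\nu t}R(u)}\to c\,h(x)\quad\mbox{as }\min\{t,u\}\to\infty.
\end{equation}
\end{Lm}
{\sc Proof.}
Integrating the derivative of $s\mapsto T_{t-s}T^0_sg$ gives Duhamel's formula. Since $Bg$ vanishes outside $W$, it takes the form
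\begin{equation}\label{duhamel}
\frac{T_tg(x)}{e^{\nu t}}=\frac{T^0_tg(x)}{e^{\nu t}}+\sum_{k=1}^N\int_0^t\frac{T_{t-s}(x,w_k)}{e^{\nu(t-s)}}\,e^{-\nu s}\,(BT^0_sg)(w_k)\,ds.
\end{equation}
Take $g=g_u/R(u)$. Then
$$(BT^0_sg)(w_k)=\frac{(\kappa_k-q)\,{\sf P}_{w_k}(S(s)+Y>u)+(a_k-\kappa_k+q)\,{\sf P}_{w_k}(S(s)>u)}{R(u)}.$$
By Lemma~\ref{L:walk}, this tends to $\kappa_k-q+a_kqs$ as $u\to\infty$, and its modulus is at most a constant times $(1+s)^d$ for all $u>u_0$. The first term on the right of (\ref{duhamel}) is at most $C(1+t)^de^{-\nu t}$ for $u>2|x|$. Now (\ref{local}) yields (\ref{meanbound}) and, by dominated convergence, (\ref{meanlimit}) with
\begin{equation}\label{c}
c:=\sum_{k=1}^N\pi_k\left(\frac{\kappa_k-q}{\nu}+\frac{qa_k}{\nu^2}\right).
\end{equation}

To see that $c>0$, take $g\equiv1$ in (\ref{duhamel}). This gives $e^{-\nu t}T_t1(x)\to\sigma h(x)$, where $\sigma:=\nu^{-1}\sum_ka_k\pi_k$. From $T_t1\geq T_th/\|h\|$ we get $\sigma>0$, and from $T_t1(x)\geq\sum_kT_t(x,w_k)$ we get $\sigma\geq\sum_k\pi_k$. Therefore
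$$\nu c=\sum_{k=1}^N\kappa_k\pi_k+q\Bigl(\sigma-\sum_{k=1}^N\pi_k\Bigr)\geq\sigma\min\{q,\kappa_1,\ldots,\kappa_N\}>0.\quad\square$$

The next lemma shows that Markov's inequality for the number of particles beyond $u$ is almost sharp when $e^{\nu t}R(u)$ is small. This is the only place where the logarithm in (\ref{LlogL}) is used.

\begin{Lm}\label{L:nonlinear}
There is a continuous function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$ such that, for all $t\geq0$, $u>u_0$ and $x\in\mathbb{Z}$,
$$0\leq T_tg_u(x)-{\sf P}_x(M_t>u)\leq\delta\,\omega(\delta)\,h(x),\quad\mbox{where }\delta:=e^{\nu t}R(u).$$
\end{Lm}
{\sc Proof.}
Put $p_t(x):={\sf P}_x(M_t>u)$, so that $p_0=g_u$. Conditioning on the first jump or branching gives $\partial_tp_t(x)=A_0p_t(x)$ for $x\notin W$, and
\begin{align*}
\partial_tp_t(w_k)&=-\beta_kp_t(w_k)+\kappa_k{\sf E}p_t(w_k+Y)+b_k\left(1-f_k(1-p_t(w_k))\right)\\
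&=Ap_t(w_k)-\Psi_k(p_t(w_k)),
\end{align*}
where $\Psi_k(z):=b_k(f_k(1-z)-1+m_kz)$. The rates being bounded, these equations hold in the supremum norm. By variation of constants,
\begin{equation}\label{difference}
T_tg_u(x)-p_t(x)=\sum_{k=1}^N\int_0^tT_s(x,w_k)\,\Psi_k(p_{t-s}(w_k))\,ds.
\end{equation}
For $n\in\mathbb{Z}_+$ and $z\in[0,1]$ one has $0\leq(1-z)^n-1+nz\leq\min\{nz,n^2z^2\}$. Hence
$$0\leq\Psi_k(z)\leq\psi_k(z):=b_k\,{\sf E}\min\{\xi_kz,\xi_k^2z^2\},$$
where $\psi_k$ is defined and non-decreasing on $[0,\infty)$. In particular, (\ref{difference}) is non-negative at all times, and (\ref{meanbound}) gives $p_{t-s}(w_k)\leq C_1\delta e^{-\nu s}$. By (\ref{local}) and the substitution $z=C_1\delta e^{-\nu s}$, the right side of (\ref{difference}) is at most
$$\sum_{k=1}^N\frac{h(x)}{\eta_k}\int_0^\infty e^{\nu s}\psi_k(C_1\delta e^{-\nu s})\,ds=\delta\,\omega(\delta)\,h(x),\qquad\omega(\delta):=\sum_{k=1}^N\frac{C_1}{\nu\eta_k}\int_0^{C_1\delta}\frac{\psi_k(z)}{z^2}\,dz.$$
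Finally, $\int_0^1\min\{nz,n^2z^2\}z^{-2}\,dz=n+n\ln n$ for $n\geq1$. So, by (\ref{LlogL}), $\psi_k(z)/z^2$ is integrable on bounded intervals, and $\omega$ has the stated properties. $\square$

\vskip0.2cm

The last lemma is independent of the preceding ones.

\begin{Lm}\label{L:unique}
For each $\theta\in(0,\infty)^N$ the system (\ref{system}) has at most one solution in $\mathcal{C}_\theta$. If it has one, then $\theta$ is a multiple of $\eta$.
\end{Lm}
{\sc Proof.}
For a solution in $\mathcal{C}_\theta$ the ratios $(1-\varphi_j(\lambda))/\lambda$ are bounded on $(0,\infty)$. Subtract both sides of (\ref{system}) from $1$, divide by $\lambda$ and let $\lambda\to0+$. Since $G_{j,k}(\infty)=\overline{F}_{j,k}(\infty)$, dominated convergence gives $\theta=D(\nu)\theta$. Thus $\theta$ is a multiple of $\eta$.

Let $(\varphi_j)$ and $(\widetilde{\varphi}_j)$ be two solutions in $\mathcal{C}_\theta$. The function
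$$\Delta(\lambda):=\max_j\sup_{0<z\leq\lambda}\frac{|\varphi_j(z)-\widetilde{\varphi}_j(z)|}{z\eta_j}$$
is finite and non-decreasing, and $\Delta(0+)=0$. As $D(\nu)\eta=\eta$, the formula
$$d\widetilde{H}_j(s):=\sum_{k=1}^N(\eta_k/\eta_j)e^{-\nu s}\,dH_{j,k}(s)$$
defines a probability distribution on $[0,\infty)$. Its support is unbounded because of the exponential factor $G_j$ in $H_{j,k}$, so $\varrho:=\max_j\widetilde{H}_j(1)<1$. The function $f_j$ is Lipschitz on $[0,1]$ with constant $m_j$. Hence, subtracting the two copies of (\ref{system}), we obtain
$$\Delta(\lambda)\leq\max_j\int_0^\infty\Delta(\lambda e^{-\nu s})\,d\widetilde{H}_j(s)\leq\varrho\,\Delta(\lambda)+(1-\varrho)\Delta(\lambda e^{-\nu}).$$
Therefore $\Delta(\lambda)\leq\Delta(\lambda e^{-\nu})$. Iteration gives $\Delta(\lambda)\leq\Delta(0+)=0$. $\square$

\vskip0.2cm

\noindent\emph{Proof of Theorem~\ref{T:main}.}

\emph{Convergence.} Fix $\lambda>0$ and $r\geq0$, and put $u_t:=\lambda^{-1/\gamma}L_t$ and $\lambda_r:=\lambda e^{-\nu r}$. By (\ref{level}), $e^{\nu(t-r)}R(u_t)\to\lambda_r$. So Lemmas~\ref{L:mean} and \ref{L:nonlinear} give, for each $y\in\mathbb{Z}$,
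\begin{equation}\label{key}
\limsup_{t\to\infty}\left|{\sf P}_y(M_{t-r}>u_t)-c\lambda_rh(y)\right|\leq\lambda_r\,\omega(\lambda_r)\,h(y).
\end{equation}
Since $|e^{-z}-1+z|\leq z^2$ for $z\geq0$, it follows that
$$\limsup_{t\to\infty}\left|{\sf P}_y(M_{t-r}\leq u_t)-e^{-c\lambda_rh(y)}\right|\leq\varepsilon_r\lambda_rh(y),\qquad\varepsilon_r:=\omega(\lambda_r)+c^2\lambda_r\|h\|.$$
By the branching property, for $t\geq r$,
$${\sf P}_x(M_t\leq u_t\,|\,\mathcal{F}_r)=\prod_{v\in N(r)}{\sf P}_{X_v(r)}(M_{t-r}\leq u_t).$$
The set $N(r)$ is finite and does not depend on $t$. For numbers in $[0,1]$ one has $|\prod_ix_i-\prod_iy_i|\leq\sum_i|x_i-y_i|$. Consequently,
$$\limsup_{t\to\infty}\left|{\sf P}_x(M_t\leq u_t\,|\,\mathcal{F}_r)-e^{-c\lambda Z_r}\right|\leq\varepsilon_r\lambda Z_r\quad\mbox{a.s.}$$
The modulus here is at most $1$, so Fatou's lemma yields
$$\limsup_{t\to\infty}\left|{\sf P}_x(M_t\leq u_t)-{\sf E}_xe^{-c\lambda Z_r}\right|\leq\varepsilon_r\lambda h(x).$$
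As $r\to\infty$, we have $\varepsilon_r\to0$ and ${\sf E}_xe^{-c\lambda Z_r}\to{\sf E}_xe^{-c\lambda Z}$. This proves the convergence in (\ref{limit}).

\vskip0.1cm

\emph{Non-degeneracy.} With $r=0$, inequality (\ref{key}) now reads
$$|1-\varphi(\lambda;x)-c\lambda h(x)|\leq\lambda\,\omega(\lambda)\,h(x).$$
This is the first relation in (\ref{ends}). It shows that ${\sf P}_x(Z>0)>0$ for every $x$. As $Z$ is finite, $\varphi(\lambda;x)\in(0,1)$ for all $\lambda>0$.

\vskip0.1cm

\emph{Local extinction.} Clearly, $\varphi(\lambda;x)\to{\sf P}_x(Z=0)$ as $\lambda\to\infty$. Let $O_y$ be the event that the site $y$ is occupied at arbitrarily large times (equivalently, at arbitrarily large rational times). We show that $O_y=\{Z>0\}$ a.s.

For an event $E$ determined by the process, L\'evy's zero--one law states that ${\sf P}_x(E\,|\,\mathcal{F}_t)$ tends a.s.\ to the indicator of $E$ as $t\to\infty$ along the rationals. Hence $O_y\subset E$ a.s.\ whenever, for all large $t$, this conditional probability is at least a fixed positive constant on $\{\mu(t;y)\geq1\}$. By the branching property, this applies to $E=\{Z>0\}$, with the constant ${\sf P}_y(Z>0)$. For any site $y'$ and integer $n$, it also applies to the event that $y'$ is occupied at some time after $n$. The constant is then the ${\sf P}_y$-probability that $y'$ is ever occupied, which is positive because $S$ is irreducible and all $\alpha_k<1$. Thus $O_y\subset\{Z>0\}$ and $O_y\subset O_{y'}$ a.s., for all $y$ and $y'$.

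If none of the events $O_{w_k}$ occurs, the population size is eventually constant, and then $Z=0$ because $h$ is bounded. Altogether,
$$\{Z>0\}\subset\bigcup_{k=1}^NO_{w_k}\subset O_y\subset\{Z>0\}\quad\mbox{a.s.}$$
So $Q(x,y)={\sf P}_x(Z=0)$ for every $y$, and the second relation in (\ref{ends}) follows.

\vskip0.1cm

\emph{The equations.} The initial particle moves as $S$ until the time $\tau$. If $\tau=\infty$, then $Z=0$. If it enters $W$ at $w_k$, then $Z=e^{-\nu\tau}Z'$, where, given the past, $Z'$ has the law of $Z$ under ${\sf P}_{w_k}$. This proves (\ref{outside}), which also holds trivially for $x\in W$. In the same way, conditioning on the first jump or branching of a particle started at $w_j$ gives
$$\varphi(\lambda;w_j)=\int_0^\infty\left[\alpha_jf_j\left(\varphi(\lambda e^{-\nu s};w_j)\right)+(1-\alpha_j)\,{\sf E}\,\varphi(\lambda e^{-\nu s};w_j+Y)\right]dG_j(s).$$
Substituting (\ref{outside}) with $x=w_j+Y$, we arrive at (\ref{system}).

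The system (\ref{system}) is invariant under rescaling of $\lambda$. Hence, by (\ref{ends}), for every $a>0$ the functions $\lambda\mapsto\varphi(a\lambda/c;w_j)$, $j=1,\ldots,N$, form a solution in $\mathcal{C}_{a\eta}$. Together with Lemma~\ref{L:unique}, this proves the last two assertions of Theorem~\ref{T:main}. $\square$

\end{document}
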